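\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{mainlemm}[prop]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\Rsn{\mathbb{R}_{\mathrm{sym}}^{n\times n}}
\def\Ob{\overline{\Omega}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{Flexibility of the von K\'arm\'an System via Row Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the flexibility theorem of Su and Zhang for $C^{1,\alpha}$ solutions of $\frac12\nabla v\otimes\nabla v+\sym\nabla w=A$ in dimension $n\ge2$. One explicit sum of plane waves removes a whole row of the deficit, so a stage of convex integration takes $n$ steps. This gives every $\alpha<1/(2n+1)$, which is their range for $n=2$ and a larger one for $n\geq3$. The proof uses no elliptic theory, algebraic geometry, topology or iterated integration by parts. The part of their statement that prescribes $w$ up to a small uniform error is false without a shortness hypothesis; we prove it under a hypothesis that is necessary and sufficient.

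An independent appendix gives a short proof of their decomposition lemma, including its optimality in the dimensions $n=8,16$ that they left open.
\end{abstract}

\section{Introduction}

Many geometric equations are rigid at high regularity and flexible at low regularity. The model case is the theorem of Nash \cite{Nash} and Kuiper \cite{Kuiper} on $C^1$ isometric embeddings, whose proof grew into Gromov's method of \textit{convex integration} \cite{Gromov}. This paper concerns the \textit{von K\'arm\'an system} on a bounded domain $\Omega\subset\RR^n$ with smooth boundary:
\begin{equation}\label{VK}
\begin{aligned}
&\text{Find}\quad v:\Omega\longrightarrow\RR,\quad w:\Omega\longrightarrow\RR^n\quad\text{with}\\
&E(v,w):=\tfrac12\nabla v\otimes\nabla v+\sym\nabla w=A.
\end{aligned}\tag{$\ddagger$}
\end{equation}
Here $A:\Omega\to\Rsn$ is given and $\sym M=\frac12(M+M^T)$. The system says that the map $x\mapsto(x+t^2w,tv)$ is isometric for the metric $I+2t^2A$ to second order in $t$. It also underlies the construction of very weak solutions of the Monge--Amp\`ere equation and system \cite{LP,Lew} and of the $2$-Hessian equation \cite{LQ}.

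Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} extended the local Nash--Kuiper theorem to $C^{1,\alpha}$ for $\alpha<1/(n^2+n+1)$. The same range for \eqref{VK} is due to Lewicka and Pakzad \cite{LP} when $n=2$ and to Lewicka \cite{Lew} in general. In the plane the threshold was raised to $1/5$ by Cao and Sz\'ekelyhidi \cite{CS} and to $1/3$ by Cao, Hirsch and Inauen \cite{CHI1}. Su and Zhang \cite[Theorem 1.3]{SZ} reached
\begin{equation}\label{Xi}
\alpha<\frac1{1+2\Xi_n},\qquad \Xi_n=\frac{n(n+1)}2-r_n,\qquad
r_n=\begin{cases}\rho(n/2)&n=2,4,8,16,\\ \rho(n/2)+1&\text{otherwise.}\end{cases}
\end{equation}
Here $\rho$ is the Radon--Hurwitz number: $\rho(2^{4a+b}c)=8a+2^b$ for $c$ odd and $0\le b\le3$, with $\rho(n/2)=0$ for odd $n$. Their proof rests on a decomposition of matrix fields, modulo symmetric gradients, into $\Xi_n$ rank-one terms. To obtain it they use elliptic systems, spaces of invertible matrices and complete intersections of quadrics.

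For isometric immersions, higher thresholds are now known: $1/(n^2-n+1)$ by Cao, Hirsch and Inauen \cite{CHI2}, and $1/(2n-1)$ by Inauen \cite{In}. Both papers note that their methods carry over to the Monge--Amp\`ere setting; see also \cite{CHIL,IL}. These methods add $n(n+1)/2$ corrugations one after another, and combine an integration by parts iterated to high order with an inner iteration of K\"all\'en type.

Our aim is a proof of the theorem of Su and Zhang that needs none of these tools. We first fix some notation. Let $S_k\subset\Rsn$ consist of the matrices that vanish outside the upper left $k\times k$ block, so that $S_n=\Rsn$ and $S_0=\{0\}$. We write $\|\cdot\|_0$ for the supremum norm on $\RR^n$ and $\|\cdot\|_{0;\Omega}$ for that on $\Ob$.

\begin{defi}\label{def-O}
For a smooth map $f$ on $\RR^n$, we write $f=O_\mu(\delta)$ if $\|\nabla^mf\|_0\le C_m\delta\mu^m$ for all $m\ge0$. In statements using this notation, the constants in the conclusion depend only on $n$, the order of differentiation, and the constants $C_m$ in the hypotheses.
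\end{defi}

\begin{mainlemm}[Row elimination]\label{row lemma}
Let $1\le k\le n$, $\delta>0$ and $0<\mu\le\lambda$, and let $D=O_\mu(\delta)$ take values in $S_k$. Then there are a function $u=O_\lambda(\delta^{1/2}/\lambda)$, a vector field $z=O_\lambda(\delta/\lambda)$, a constant symmetric matrix $P$ with $|P|\le C\delta$, and a field $D'=O_\lambda(\delta)$ with values in $S_{k-1}$, such that
\[
\|D-D'-E(u,z-Px)\|_0\le C\delta\,\frac{\mu}{\lambda}.
\]
\end{mainlemm}

Call a continuous pair $(v^\flat,w^\flat)$ on $\Ob$ \textbf{short} if $v^\flat\in H^1_{\mathrm{loc}}(\Omega)$ and $A-E(v^\flat,w^\flat)$ is positive semidefinite in the sense of distributions. For a $C^1$ pair this is the pointwise inequality $E(v^\flat,w^\flat)\le A$.

\begin{theo}\label{main theorem}
Let $n\ge2$, let $\Omega\subset\RR^n$ be a bounded domain with smooth boundary, let $A\in C^{0,\beta}(\Ob,\Rsn)$ with $0<\beta\le1$, and let
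\[
0<\alpha<\min\Big\{\frac1{1+2n},\frac\beta2\Big\}.
\]
Let $v^\flat\in C^0(\Ob)$ and $w^\flat\in C^0(\Ob,\RR^n)$.
\begin{enumerate}
\item[(i)] For every $\epsilon>0$, \eqref{VK} has a solution $(v,w)\in C^{1,\alpha}(\Ob,\RR\times\RR^n)$ with $\|v-v^\flat\|_{0;\Omega}\le\epsilon$.
\item[(ii)] For every $\epsilon>0$ this solution can be chosen to satisfy also $\|w-w^\flat\|_{0;\Omega}\le\epsilon$, provided that $(v^\flat,w^\flat)$ is short. Conversely, every uniform limit of $C^1$ solutions is short.
\end{enumerate}
\end{theo}

We have $\rho(m)\le m$, with equality only for $m=1,2,4,8$. Hence $r_n\le n/2$ and $\Xi_n\ge n^2/2\ge n$. The fields $A$ in \cite{SZ} are of class $C^2$, so we may take $\beta=1$, and Theorem \ref{main theorem} covers the whole range \eqref{Xi}. It does not reach the exponents of \cite{CHI1,In}.

\begin{rema}\label{rema-short}
As printed, \cite[Theorem 1.3]{SZ} asserts both approximations for every continuous pair. This cannot hold. If $A=-I$, every solution has $\partial_1w^1\le-1$. So if $\Omega$ contains a segment of length $d$ parallel to $e_1$, then $\|w\|_{0;\Omega}\ge d/2$, and $w^\flat=0$ cannot be approximated. Theorem \ref{main theorem} gives the assertion about $v$ without restriction, and the joint assertion for exactly those pairs for which it is true.
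\end{rema}

\subsection{The iteration: an overview}

We use the scheme of \cite{Nash,CDS}, in the form given to it for \eqref{VK} in \cite{LP,Lew}. A \textbf{stage} mollifies the current pair $(V,W)$ and then reduces its deficit $A-E(V,W)$ by a large factor $K$. It consists of $N$ \textbf{steps}, each of which adds an oscillation about $K$ times faster than the one before. From stage to stage, the increments of the first derivatives shrink by $K^{1/2}$ and the second derivatives grow by about $K^N$. Interpolation then gives convergence in $C^{1,\alpha}$ for $\alpha<1/(1+2N)$. In \cite{Lew} and \cite{SZ} a step removes one rank-one term, so that $N=n(n+1)/2$ and $N=\Xi_n$ respectively. Here a step removes one row, so that $N=n$.

\subsection{Main ideas of the row elimination lemma}

The $k$-th row of $D$ is accounted for by $k$ rank-one terms $a_j^2\xi_j\otimes\xi_j$. We add the $k$ corresponding corrugations \textit{at the same time and at comparable frequencies}. Their interactions are as large as $D$ itself, and they oscillate in the directions $\xi_i\pm\xi_j$. If the numbers $\xi_j\cdot e_k$ are positive and distinct, all these directions have a nonzero $k$-th component. The $k$-th row of each interaction can then be cancelled by a symmetric gradient. What remains lies in $S_{k-1}$, and the next step treats it as part of its deficit. The interactions therefore never have to be made small.

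\begin{rema}
The splitting of an oscillating matrix into a symmetric gradient and a remainder in a smaller block is due to Cao, Hirsch and Inauen \cite{CHI2}. The work closest to ours is Inauen's \cite{In}, which uses the whole flag of blocks, groups the corrugations by rows, and pays one factor $K$ at each change of row. There the corrugations within a row are still added successively. Their interactions are controlled by expanding the Hessians of the earlier ones and integrating by parts many times. Our contribution is to replace this by the single sum \eqref{def-u}, with directions chosen to avoid resonance.

Superposing waves and absorbing their interactions into a gradient is familiar from the Euler equations \cite{DS}. Making coefficients positive by adding a linear map to $w$ is also a known device; see \cite{Lew,SZ}.
\end{rema}

Theorem \ref{main theorem} is proved in Sections \ref{sec-prelim}--\ref{sec-proof}. The decomposition lemma of \cite{SZ} plays no part there. Since it is of interest in itself, we reprove it in Appendix \ref{appendix}, which also settles \cite[Conjecture 1.7]{SZ}.

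\section{Preliminaries}\label{sec-prelim}

\subsection{Perturbations}

Since $\sym\nabla(u\nabla v)=\sym(\nabla u\otimes\nabla v)+u\nabla^2v$, smooth pairs satisfy the standard identity
\begin{equation}\label{identity}
E(v+u,\;w-u\nabla v+z)=E(v,w)+E(u,z)-u\nabla^2v.
\end{equation}
The Leibniz and chain rules give the following facts, which we use freely. If $f=O_\mu(\delta)$, $g=O_\lambda(\delta')$ and $\mu\le\lambda$, then $f=O_\lambda(\delta)$, $\nabla f=O_\mu(\delta\mu)$ and $fg=O_\lambda(\delta\delta')$. If moreover $f\ge\delta$, then $\sqrt f=O_\mu(\delta^{1/2})$. For fixed $\xi$, the sine and cosine of $\lambda\xi\cdot x$ are $O_\lambda(1)$.

\subsection{Mollification}

Fix an even mollifier $\phi\ge0$ supported in the unit ball, and put $\phi_l=l^{-n}\phi(\cdot/l)$. We write $[\,\cdot\,]_\beta$ for the H\"older seminorm on $\RR^n$.

\begin{lemm}\label{mollification}
Let $l=1/\mu$. Whenever the right-hand sides are finite,
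\begin{gather}
f*\phi_l=O_\mu(\|f\|_0),\qquad \|f-f*\phi_l\|_0\le l^\beta[f]_\beta,\qquad \|f-f*\phi_l\|_0\le l^2\|\nabla^2f\|_0,\label{moll1}\\
(g\otimes g)*\phi_l-(g*\phi_l)\otimes(g*\phi_l)=O_\mu(l^2\|\nabla g\|_0^2).\label{moll2}
\end{gather}
\end{lemm}

\begin{proof}
The first two bounds are immediate. The third follows from Taylor's formula, because $\phi$ is even. The commutator estimate \eqref{moll2} is that of \cite{CDS}. Its left side does not change when a constant is added to $g$. To bound its derivatives at $x_0$, we may thus assume $g(x_0)=0$. Then $|g|\le l\|\nabla g\|_0$ on $B_l(x_0)$, and each of the two terms is estimated by differentiating the kernel.
\end{proof}

\section{Row elimination lemma}

\begin{proof}[Proof of Main Lemma \ref{row lemma}]
Identify $\RR^k$ with the span of $e_1,\dots,e_k$. A matrix $M\in S_k$ lies in $S_{k-1}$ exactly when $Me_k=0$. In this proof, $F\approx F'$ means $\|F-F'\|_0\le C\delta\mu/\lambda$.

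\medskip
\noindent\textbf{1. Amplitudes.} Put
\[
\xi_j:=e_j+je_k,\qquad 1\le j\le k.
\]
These vectors form a basis of $\RR^k$, and their $k$-th components $1,\dots,k-1,k+1$ are positive and distinct. The vectors $(\xi_j\otimes\xi_j)e_k=(\xi_j\cdot e_k)\xi_j$ therefore also form a basis. Let $d_j=O_\mu(\delta)$ be the coordinates of $De_k$ in this second basis, and set
\[
p:=\delta+\max_j\|d_j\|_0,\qquad a_j:=\sqrt{d_j+p}=O_\mu(\delta^{1/2}),\qquad P:=p\sum_j\xi_j\otimes\xi_j.
\]
Then $|P|\le C\delta$, and
\begin{equation}\label{mean part}
D+P-\sum_ja_j^2\,\xi_j\otimes\xi_j=D-\sum_jd_j\,\xi_j\otimes\xi_j\quad\text{takes values in }S_{k-1}.
\end{equation}

\noindent\textbf{2. The waves.} Define
\begin{equation}\label{def-u}
u:=\frac2\lambda\sum_{j=1}^ka_j\sin(\lambda\xi_j\cdot x)=O_\lambda(\delta^{1/2}/\lambda).
\end{equation}
The terms of $\nabla u$ in which an amplitude is differentiated are bounded by $C\delta^{1/2}\mu/\lambda$. By the formula $2\cos s\cos t=\cos(s+t)+\cos(s-t)$, we get
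\[
\tfrac12\nabla u\otimes\nabla u\approx\sum_ja_j^2\,\xi_j\otimes\xi_j+\sum_\tau b_\tau\cos(\lambda\eta_\tau\cdot x)\,M_\tau .
\]
Here $\tau$ runs over all triples $(i,j,\pm)$ other than those of the form $(j,j,-)$, and
\[
b_\tau=a_ia_j=O_\mu(\delta),\qquad \eta_\tau=\xi_i\pm\xi_j\in\RR^k,\qquad M_\tau=\sym(\xi_i\otimes\xi_j)\in S_k.
\]
By the choice of the $\xi_j$, we have $\eta_\tau\cdot e_k\ne0$ for every $\tau$.

\medskip
\noindent\textbf{3. The corrector.} Consider the linear map from $\RR^k$ to itself given by
\[
c\longmapsto 2\sym(c\otimes\eta_\tau)e_k=(\eta_\tau\cdot e_k)\,c+(c\cdot e_k)\,\eta_\tau .
\]
If $c$ is in its kernel, the $k$-th component gives $c\cdot e_k=0$, and then $c=0$. So the map is onto, and there is a constant vector $c_\tau\in\RR^k$ with
\[
N_\tau:=M_\tau-\sym(c_\tau\otimes\eta_\tau)\in S_{k-1}.
\]
Define
\[
z:=-\frac1\lambda\sum_\tau b_\tau\sin(\lambda\eta_\tau\cdot x)\,c_\tau=O_\lambda(\delta/\lambda).
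\]
Then $\sym\nabla z\approx-\sum_\tau b_\tau\cos(\lambda\eta_\tau\cdot x)\sym(c_\tau\otimes\eta_\tau)$, and hence
\[
D-E(u,z-Px)\approx D+P-\sum_ja_j^2\,\xi_j\otimes\xi_j-\sum_\tau b_\tau\cos(\lambda\eta_\tau\cdot x)\,N_\tau=:D'.
\]
The field $D'$ is $O_\lambda(\delta)$, and by \eqref{mean part} it takes values in $S_{k-1}$.
\end{proof}

\section{One stage and the proof of Theorem \ref{main theorem}}\label{sec-proof}

\subsection{The starting pair}

The linear terms $Px$ are as large as the deficit, whatever the frequency. To keep $w$ near $w^\flat$, we first make the deficit small by the qualitative argument of Nash and Kuiper.

\begin{lemm}\label{start}
Let $(v^\flat,w^\flat)$ be short and let $\epsilon,\delta>0$. Then there is $(V,W)\in C_c^\infty(\RR^n,\RR\times\RR^n)$ with
\[
\|(V-v^\flat,W-w^\flat)\|_{0;\Omega}<\epsilon,\qquad\|A-E(V,W)\|_{0;\Omega}<\delta.
\]
\end{lemm}

\begin{proof}
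\textbf{1. Smoothing.} Extend $v^\flat,w^\flat,A$ continuously to $\RR^n$ with compact support, and denote their mollifications by $v_l,w_l,A_l$. Take a smooth compactly supported vector field that points strictly inward along $\partial\Omega$, and let $\psi$ be its flow at time $t>0$. Then $\psi(\Ob)\subset\Omega$. For $l<t$ smaller than the distance from $\psi(\Ob)$ to $\partial\Omega$, shortness and Jensen's inequality give $E(v_l,w_l)\le A_l$ on $\psi(\Ob)$. For $s>0$ put
\[
v:=v_l\circ\psi,\qquad w:=\sum_m(w_l^m\circ\psi)\nabla\psi^m-sx.
\]
By the chain rule, on $\Ob$,
\[
E(v,w)\le(\nabla\psi)^T(A_l\circ\psi)\nabla\psi+\sum_m(w_l^m\circ\psi)\nabla^2\psi^m-sI.
\]
As $t\to0$, the right side tends uniformly to $A-sI$, and $(v,w)$ tends uniformly to $(v^\flat,w^\flat-sx)$. Taking first $s$ and then $t$ small, we obtain a smooth pair within $\epsilon/2$ of $(v^\flat,w^\flat)$ such that $D:=A-E(v,w)\ge0$ on $\Ob$.

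\medskip
\noindent\textbf{2. Corrugating.} Take a fine finite partition of unity $\sum\chi_m^2=1$ on $\Ob$ with smooth $\chi_m$, and points $x_m\in\Ob\cap\operatorname{supp}\chi_m$. Then $D$ is within $\delta/2$ of $\sum\chi_m^2D(x_m)$. By the spectral theorem, this field is a finite sum of terms $a^2\xi\otimes\xi$ with $a$ smooth and $\xi$ constant. For each term in turn, modify the current pair as in \eqref{identity}, with
\[
u=\frac{2a}\lambda\sin(\lambda\xi\cdot x),\qquad z=-\frac{a^2}{2\lambda}\sin(2\lambda\xi\cdot x)\,\xi.
\]
As $\lambda\to\infty$, the change in $(v,w)$ tends to $0$ and the change in $E(v,w)$ tends to $a^2\xi\otimes\xi$, uniformly on $\Ob$. Choose each $\lambda$ large enough, and multiply the final pair by a cutoff equal to $1$ near $\Ob$.
\end{proof}

\subsection{Induction on stages}

\begin{prop}[Stage]\label{stage}
There is $C_*\ge1$, depending only on $n$, with the following property. Let $0<\delta\le1$ and $\mu,\sigma,G\ge1$. Let $A$ be continuous and $(V,W)$ smooth on $\RR^n$, with
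\begin{equation}\label{hyp}
\|A-E(V,W)\|_0\le\delta,\qquad\|\nabla^2(V,W)\|_0\le\delta^{1/2}\mu,\qquad\|\nabla V\|_0\le G.
\end{equation}
Then there is a smooth pair $(V',W')$ on $\RR^n$ such that
\begin{gather}
|(V'-V,W'-W)(x)|\le C_*\big(G\delta^{1/2}\mu^{-1}+\delta|x|\big),\label{c0}\\
\|\nabla(V'-V)\|_0\le C_*\delta^{1/2},\qquad\|\nabla(W'-W)\|_0\le C_*G\delta^{1/2},\label{c1}\\
\|\nabla^2(V',W')\|_0\le C_*G\delta^{1/2}\mu\sigma^n,\label{c2}\\
\|A*\phi_{1/\mu}-E(V',W')\|_0\le C_*\delta/\sigma.\label{cD}
\end{gather}
\end{prop}

\begin{proof}
\textbf{1. Mollification.} Let $l=1/\mu$, $(v_0,w_0):=(V,W)*\phi_l$ and $D_0:=A*\phi_l-E(v_0,w_0)$. By Lemma \ref{mollification},
\[
D_0=(A-E(V,W))*\phi_l+\tfrac12\big((\nabla V\otimes\nabla V)*\phi_l-\nabla v_0\otimes\nabla v_0\big)=O_\mu(\delta).
\]
Moreover $\nabla v_0=O_\mu(G)$, and
\begin{equation}\label{moll increments}
\|\nabla^m(v_0-V,w_0-W)\|_0\le C\delta^{1/2}\mu^{m-1},\qquad m=0,1,2.
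\end{equation}

\noindent\textbf{2. The $n$ steps.} Put $\mu_i:=\mu\sigma^i$. For $i=1,\dots,n$, apply Main Lemma \ref{row lemma} to $D_{i-1}$, with $k=n-i+1$ and frequencies $\mu_{i-1}\le\mu_i$. It gives $u_i$, $z_i$, $P_i$ and a field $D_i=O_{\mu_i}(\delta)$ with values in $S_{n-i}$. In particular $D_n=0$. Since the lemma is applied $n$ times, the constants are independent of $\delta,\mu,\sigma$ and $G$. Define
\[
v_i:=v_{i-1}+u_i,\qquad w_i:=w_{i-1}-u_i\nabla v_{i-1}+z_i-P_ix,\qquad (V',W'):=(v_n,w_n).
\]
By induction, $\nabla v_i=O_{\mu_i}(G)$ and $\|\nabla^2v_i\|_0\le C\delta^{1/2}\mu_i$. As $\delta\le1\le G$, the increments satisfy
\[
v_i-v_{i-1}=O_{\mu_i}(\delta^{1/2}/\mu_i),\qquad w_i-w_{i-1}+P_ix=O_{\mu_i}(G\delta^{1/2}/\mu_i).
\]
Summing over $i$, and using \eqref{moll increments} and $|P_i|\le C\delta$, we obtain \eqref{c0}, \eqref{c1} and \eqref{c2}.

\medskip
\noindent\textbf{3. The error.} By \eqref{identity},
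\[
E(v_i,w_i)-E(v_{i-1},w_{i-1})=E(u_i,z_i-P_ix)-u_i\nabla^2v_{i-1}.
\]
The first term on the right is within $C\delta/\sigma$ of $D_{i-1}-D_i$. The second is bounded by $C\delta\mu_{i-1}/\mu_i=C\delta/\sigma$. Summing over $i$ shows that $E(V',W')$ is within $C\delta/\sigma$ of $E(v_0,w_0)+D_0=A*\phi_l$, which is \eqref{cD}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main theorem}]
We begin with (ii), and assume that $(v^\flat,w^\flat)$ is short.

\medskip
\noindent\textbf{1. Parameters.} Let $\Omega\subset B_R(0)$, and fix $0<\delta_0\le1$ with $2C_*R\delta_0\le\epsilon/4$. Lemma \ref{start} gives a pair $(V_0,W_0)\in C_c^\infty$ that is within $\epsilon/2$ of $(v^\flat,w^\flat)$ on $\Ob$ and satisfies $|A-E(V_0,W_0)|<\delta_0$ there.

Extend $A$ to a $C^{0,\beta}$ field on $\RR^n$. Take $\chi\in C_c^\infty(\RR^n,[0,1])$ equal to $1$ on $\Ob$ and supported where the last inequality holds. Replace $A$ by $\chi A+(1-\chi)E(V_0,W_0)$. This does not change $A$ on $\Ob$, and now $[A]_\beta<\infty$ and $\|A-E(V_0,W_0)\|_0\le\delta_0$.

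Put $G:=\|\nabla V_0\|_0+2C_*$. The hypothesis on $\alpha$ allows us to fix $c$ with
\[
\max\Big\{n+\frac12,\frac1\beta\Big\}<c<\frac1{2\alpha}.
\]
Choose $K\ge4$, and then $\lambda_0\ge1$, so large that
\begin{equation}\label{parameters}
\begin{gathered}
C_*G(2C_*K)^n\le K^{c-1/2},\\
\|\nabla^2(V_0,W_0)\|_0\le\delta_0^{1/2}\lambda_0,\qquad[A]_\beta\lambda_0^{-\beta}\le\frac{\delta_0}{2K},\qquad\frac{2C_*G}{\lambda_0}\le\frac\epsilon4.
\end{gathered}
\end{equation}
Set $\delta_q:=\delta_0K^{-q}$, $\lambda_q:=\lambda_0K^{cq}$ and $\sigma:=2C_*K$. Note that $\sum_q\delta_q^{1/2}\le2$.

\medskip
\noindent\textbf{2. Iteration.} Suppose that $(V_q,W_q)$ satisfies \eqref{hyp} with $(\delta,\mu)=(\delta_q,\lambda_q)$, as it does for $q=0$. Let $(V_{q+1},W_{q+1})$ be the pair given by Proposition \ref{stage}. By \eqref{c1}--\eqref{cD}, \eqref{parameters} and $c\beta>1$,
\begin{align*}
\|A-E(V_{q+1},W_{q+1})\|_0&\le[A]_\beta\lambda_q^{-\beta}+C_*\delta_q/\sigma\le\delta_{q+1},\\
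\|\nabla^2(V_{q+1},W_{q+1})\|_0&\le K^{c-1/2}\delta_q^{1/2}\lambda_q=\delta_{q+1}^{1/2}\lambda_{q+1},\\
\|\nabla V_{q+1}\|_0&\le\|\nabla V_0\|_0+C_*\textstyle\sum_{p\le q}\delta_p^{1/2}\le G.
\end{align*}
So the construction continues for all $q$.

\medskip
\noindent\textbf{3. Convergence.} Let $f_q:=(V_{q+1}-V_q,W_{q+1}-W_q)$. By \eqref{c0},
\[
\sum_q\|f_q\|_{0;\Omega}\le\frac{2C_*G}{\lambda_0}+2C_*R\delta_0\le\frac\epsilon2.
\]
By \eqref{c1}, $\sum_q\|\nabla f_q\|_0<\infty$. By \eqref{c1} and \eqref{c2}, with $C$ independent of $q$,
\[
[\nabla f_q]_\alpha\le2\|\nabla f_q\|_0^{1-\alpha}\|\nabla^2f_q\|_0^\alpha\le C\delta_q^{1/2}\lambda_q^\alpha=C\delta_0^{1/2}\lambda_0^\alpha\,K^{(c\alpha-1/2)q}.
\]
This is summable because $c\alpha<1/2$. Hence $(V_q,W_q)$ converges in $C^{1,\alpha}(\Ob)$ to a pair within $\epsilon$ of $(v^\flat,w^\flat)$. Since $\delta_q\to0$, the limit solves \eqref{VK}.

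\medskip
\noindent\textbf{4. The converse.} Let $C^1$ solutions $(v_j,w_j)$ converge uniformly to $(v^\flat,w^\flat)$. For $\xi\in\RR^n$ and $0\le\varphi\in C_c^\infty(\Omega)$,
\[
\frac12\int\varphi\,(\xi\cdot\nabla v_j)^2=\int\varphi\,\xi^TA\xi+\int(\xi\cdot\nabla\varphi)(\xi\cdot w_j).
\]
The right side converges, so $v_j$ is bounded in $H^1_{\mathrm{loc}}(\Omega)$ and tends weakly to $v^\flat$ there. Weak lower semicontinuity of the left side shows that $(v^\flat,w^\flat)$ is short. This proves (ii).

For (i), take $v'\in C^\infty(\Ob)$ within $\epsilon/2$ of $v^\flat$. The pair $(v',-Tx)$ is short when the constant $T$ is large, and we apply (ii) to it with $\epsilon/2$.
\end{proof}

\appendix
\section{The decomposition lemma and its optimality}\label{appendix}

Nothing above depends on this appendix. The following statement is \cite[Main Lemma 1.2]{SZ}, except that minimality is left open there for $n=8,16$.

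\begin{theo}\label{decomposition}
Let $n\ge2$, let $j\ge0$ be an integer, let $0<\alpha<1$, and let $\Omega\subset\RR^n$ be a smooth bounded domain. Then $\Xi_n$ is the least $m$ for which there are unit vectors $\xi_1,\dots,\xi_m$ and a constant $M$ such that every $D\in C^{j,\alpha}(\Ob,\Rsn)$ admits a decomposition
\[
D+\sym\nabla\Phi=\sum_{i=1}^ma_i^2\,\xi_i\otimes\xi_i,\qquad a_i\in C^{j,\alpha}(\Ob),\qquad\|\Phi\|_{C^{j+1,\alpha}(\Ob)}\le M\|D\|_{C^{j,\alpha}(\Ob)}.
\]
\end{theo}

Put $n_*=n(n+1)/2$, and give $\Rsn$ the trace inner product. Call a subspace $L\subset\Rsn$ \textbf{invertible} if all its nonzero elements are invertible. A \textbf{zero} of $L$ is a vector $x\ne0$ with $x\otimes x\in L^\perp$, that is, with $x^TBx=0$ for all $B\in L$. We quote three classical results.
\begin{itemize}
\item There is a $\rho(l)$-dimensional space $W_l$ of real $l\times l$ matrices whose nonzero elements are invertible (Hurwitz and Radon; see \cite{ALP}).
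\item An invertible subspace of $\Rsn$ has dimension at most $\rho(n/2)+1$ (Adams, Lax and Phillips \cite{ALP}).
\item For a second-order system with constant coefficients and no lower-order terms that satisfies the Legendre--Hadamard condition, the Dirichlet problem on $\Omega$ with zero boundary values has a bounded solution operator $C^{j,\alpha}(\Ob)\to C^{j+2,\alpha}(\Ob)$ (see \cite{GM}).
\end{itemize}
The reduction to invertible subspaces and the model spaces below follow \cite{SZ}. The next two lemmas replace the algebraic geometry used there.

\begin{lemm}\label{spanning}
There is an invertible $L$ of dimension $r_n$ such that $L^\perp$ is spanned by matrices $\xi\otimes\xi$.
\end{lemm}

\begin{proof}
We first find an invertible space of dimension $r=r_n$ that has a zero. For odd $n$, take the span of $\diag(1,\dots,1,-1)$. For $n=2l$, consider the matrices
\[
\begin{bmatrix}tI&F\\F^T&-tI\end{bmatrix},\qquad t\in\RR,\quad F\in W_l.
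\]
Their squares are $\diag(t^2I+FF^T,\,t^2I+F^TF)$, so they form an invertible space. If $l\ne1,2,4,8$, then $\rho(l)<l$, so there are unit vectors $x,y\in\RR^l$ with $x\perp W_ly$, and $(x,y)$ is a zero. If $l=1,2,4,8$, keep only the matrices with $t=0$; then $e_1$ is a zero. For $n=2$ we are done, since $L^\perp$ consists of the diagonal matrices.

Let $n\ge3$, so that $r\le n-2$. Choose an invertible $L$ of dimension $r$ and zeros $x_1,\dots,x_s$ of $L$, with the $x_i\otimes x_i$ independent and $s\ge1$ as large as possible. Suppose that $s<n_*-r$. Let $Q\supset L$ be the orthogonal complement of the $x_i\otimes x_i$. We may perturb the $x_i$ slightly, because the projection of $L$ to the new $Q$ is still invertible of dimension $r$.

The space $N=\{B\in\Rsn:Bx_1=0\}$ has dimension $n_*-n$, and a nonzero quadratic form cannot vanish on an open set. Perturbing $x_2,\dots,x_s$ in turn, we can therefore arrange that $\dim(N\cap Q)=\max\{0,n_*-n-(s-1)\}$. Then
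\[
\dim Qx_1=\dim Q-\dim(N\cap Q)=\min\{n_*-s,\,n-1\}>r=\dim Lx_1.
\]
Pick $B\in Q$ with $Bx_1\notin Lx_1$. The quadratic forms given by $B$ and by a basis of $L$ vanish at $x_1$ and have independent gradients there. By the implicit function theorem, $L$ has a zero $x$ with $x^TBx\ne0$. Then $x\otimes x$ is independent of the $x_i\otimes x_i$, contrary to the choice of $s$.
\end{proof}

The next lemma proves the quadrics base locus conjecture of \cite{SZ}. The set $Y$ in its proof, with its two projections, is Agrachev's tool for studying intersections of real quadrics \cite{Ag,AL}.

\begin{lemm}\label{no zero}
If $n=2l$, an invertible $L\subset\Rsn$ of dimension $l+1$ has no zero.
\end{lemm}

\begin{proof}
The unit sphere $S^l$ of $L$ is connected and invariant under $B\mapsto-B$, so all its elements have signature $(l,l)$. Let
\[
Y:=\{(B,x)\in S^l\times S^{n-1}:x^TBx>0\}.
\]
Project $x$ to the positive spectral subspace of $B$ and normalize. This retracts $Y$ onto an $S^{l-1}$-bundle over $S^l$, which is a closed manifold of dimension $n-1$. Hence $H_{n-1}(Y;\mathbb Z_2)\ne0$.

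Let $U\subset S^{n-1}$ be the open set of points that are not zeros of $L$. Then $Y$ projects onto $U$. The fibre over $x$ is the open hemisphere centred at the normalized projection of $x\otimes x$ to $L$. Contracting each fibre to its centre shows that $Y$ is homotopy equivalent to $U$. A proper open subset of $S^{n-1}$ has no homology in degree $n-1$, so $U=S^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
\textbf{1. Existence.} Take $L$ from Lemma \ref{spanning}, with a basis $B_1,\dots,B_{r_n}$, and take a basis $\xi_i\otimes\xi_i$, $1\le i\le\Xi_n$, of $L^\perp$ with $|\xi_i|=1$. For $\Phi=\sum_pB_p\nabla u_p$, the condition $D+\sym\nabla\Phi\in L^\perp$ reads
\[
-\sum_p\dv(B_qB_p\nabla u_p)=\langle B_q,D\rangle,\qquad1\le q\le r_n.
\]
This system satisfies the Legendre--Hadamard condition, because $|\sum_pt_pB_p\eta|^2>0$ for $t\ne0$ and $\eta\ne0$. Solving it gives $D+\sym\nabla\Phi=\sum d_i\,\xi_i\otimes\xi_i$ with the required bound. Now add $\kappa\sum(\xi_i\cdot x)\xi_i$ to $\Phi$, where $\kappa=2\max_i\|d_i\|_{0;\Omega}$, and put $a_i=\sqrt{d_i+\kappa}$.

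\medskip
\noindent\textbf{2. Minimality.} Suppose that $m<\Xi_n$ vectors suffice; we may assume $m\ge1$. The orthogonal complement $L$ of the $\xi_i\otimes\xi_i$ has dimension greater than $r_n$, and $\xi_1$ is a zero of it.

We claim that $L$ is invertible. Otherwise $B\eta=0$ for some unit $B\in L$ and unit vector $\eta$. Decompose $D=fB$, where $f=\sin(\lambda\eta\cdot x)$. Pairing with $B$ gives $\dv(B\Phi)=-f$. Fix $\varphi\in C_c^\infty(\Omega)$ with $\int\varphi=1$. Since $B\nabla f=0$, testing against $\varphi f$ yields
\[
\int\varphi f^2=\int f\,B\Phi\cdot\nabla\varphi.
\]
As $\lambda\to\infty$, the left side tends to $1/2$. After $j+1$ integrations by parts in the direction $\eta$, the right side is bounded by $C\lambda^{-j-1}\|\Phi\|_{C^{j+1}}\le C\lambda^{\alpha-1}$, which tends to $0$. This proves the claim.

The bound of Adams, Lax and Phillips now forces $n\in\{2,4,8,16\}$ and $\dim L=n/2+1$. Since $L$ has a zero, this contradicts Lemma \ref{no zero}.
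\end{proof}

\end{document}
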